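\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}\newcommand{\N}{\mathbb N}\newcommand{\bK}{\mathbb K}
\newcommand{\bA}{\mathbb A}\newcommand{\one}{\mathbf 1}
\newcommand{\cO}{\mathcal O}\newcommand{\cK}{\mathcal K}\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}\newcommand{\cE}{\mathcal E}\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}\newcommand{\cW}{\mathcal W}
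\newcommand{\fp}{\mathfrak p}\newcommand{\fm}{\mathfrak m}\newcommand{\bg}{\mathbf g}
\DeclareMathOperator{\supp}{supp}\DeclareMathOperator{\Sing}{Sing}

\title{Cobham's theorem in number fields:\\ regular functions and arbitrary families of bases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{quote}\small
\noindent\textbf{Abstract.} Let $K$ be a number field, $M$ a lattice in a finite-dimensional $K$-vector space and $\Sigma$ any family of expansive integers of $K$ preserving $M$. We determine the functions $M\to\C$ that are regular, in the sense of Allouche and Shallit, in every base of $\Sigma$, and hence the sets that are automatic in every base. No arithmetic condition is imposed on $\Sigma$. If two of the bases generate multiplicatively independent ideals, the functions are the piecewise quasi-polynomials whose pieces are defined over the field generated by the powers of the bases. If the ideals are dependent but the bases are not, a larger class appears, generated by quasi-polynomials together with the positions and values of the first non-zero digits of affine maps. This removes both hypotheses from a recent theorem of Chiera and Safer and extends it from finite alphabets to complex values.
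\end{quote}

\section{Introduction}\label{sec:intro}

Write $\N=\{0,1,2,\dots\}$. Given an integer $k\ge2$ and a sequence $f:\N\to\C$, consider the subsequences $y\mapsto f(c+k^ny)$ with $0\le c<k^n$. The sequence is \emph{$k$-automatic} if there are finitely many of them, and \emph{$k$-regular} if they span a space of finite dimension \cite{AS}. The sum of the digits in base $k$, for example, is regular without being automatic.

\begin{theorem*}[Cobham \cite{Cobham}; Bell \cite{Bell}]
Suppose that $k,l\ge2$ have no common positive power. A sequence automatic in both bases is eventually periodic. A sequence regular in both bases satisfies a linear recurrence.
\end{theorem*}

We prove the counterpart of both statements for algebraic bases. The only assumption is the one made here, that two of the bases have no common power.

\subsection{From the integers to number fields}
Semenov \cite{Semenov} extended Cobham's theorem to $\N^d$. Adamczewski and Bell \cite{AB} extended Bell's theorem to Mahler series, and Sch\"afke and Singer \cite{SS} gave a second proof. For Gaussian bases, a conjecture of Hansel and Safer \cite{HS} was settled by Bustos-Gajardo, Fokkink and Yassawi \cite{BFY}.

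The closest earlier result is due to Chiera and Safer \cite[Theorems 8.1 and 9.4]{CS}. Call an algebraic integer \emph{expansive} if all its conjugates have modulus greater than $1$. Let $K\ne\Q$ be a number field, and let $\alpha,\beta\in\cO_K$ be expansive and satisfy, for all $r,s\ge1$,
\[
 \text{(H)}\quad\Q(\alpha^r,\beta^s)=K,\qquad\qquad\text{(Ind)}\quad\alpha^r\cO_K\ne\beta^s\cO_K.
\]
They prove that a function on a lattice of $K$ which is automatic in both bases is periodic outside a finite set. When either condition fails, they exhibit a doubly automatic set which is not of this kind, but they do not determine the class of such sets. They also ask what happens on $\cO_K^{\,d}$ and for more than two bases \cite[Questions 10.1 and 10.3]{CS}.

Burnett \cite{Burnett} treats certain pairs of commuting similarities of $\Z^d$, and Chiera and Safer \cite{CS2} have since treated general families of similarities. In particular, \cite[Theorem E]{CS2} describes the common automatic sets of any family of Weil bases, that is, of bases whose conjugates all have the same modulus. For Weil bases, multiplicative independence implies (Ind). All these results on algebraic bases concern finite alphabets.

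\subsection{The main theorem}
Let $V$ be a finite-dimensional vector space over a number field $K$, and put $V_\R=V\otimes_\Q\R$. Let $M\subset V$ be a \emph{lattice}, that is, a finitely generated subgroup spanning $V$ over $\Q$. A \emph{base} is an expansive $\alpha\in\cO_K$ with $\alpha M\subseteq M$. The \emph{sections} of a function $f:M\to\C$ are the functions
\[
 f_{\gamma,c}:M\to\C,\qquad y\mapsto f(c+\gamma y).
\]
We call $f$ \emph{$\alpha$-regular} if, for every bounded $B\subset V_\R$, the \emph{kernels} $f_{\alpha^n,c}$ with $n\in\N$ and $c\in M\cap\alpha^nB$ span a space of finite dimension. We call it \emph{$\alpha$-automatic} if, for every $B$, they are finite in number. This agrees with the definition by automata \cite[Lemma 1]{CS2}.

Let $\Sigma$ be a non-empty set of bases, possibly infinite. For each $\alpha$ there is a smallest field $K_\alpha$ among the $\Q(\alpha^n)$, $n\ge1$ \cite[Lemma 3.1]{CS}. Let $F$ be the compositum of the $K_\alpha$ for $\alpha\in\Sigma$, and let $\cO=\cO_F$. Replacing a base by a power changes neither $F$ nor the regular functions, so \emph{we always assume that $\Sigma\subset\cO$}.

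Two kinds of functions enter the statement. A \emph{quasi-polynomial} is a function which is polynomial, in coordinates over $\Q$, on each coset of a subgroup of finite index. Next, fix $\alpha\in\Sigma$. For $t\in\cO^k\setminus\{0\}$ put
\[
 \nu(t)=\max\{n:t\in\alpha^n\cO^k\},\qquad t^*=\alpha^{-\nu(t)}t.
\]
Thus $\nu(t)$ is the position of the first non-zero digit of $t$, and the class of $t^*$ modulo $\alpha^m$ records $m$ digits from that position on. Given $j\in\N$, $\lambda\in\C^\times$, $m\ge1$ and a function $\kappa$ on $\cO^k/\alpha^m\cO^k$, set
\begin{equation}\label{eq:term}
 h(t)=\nu(t)^j\,\lambda^{\nu(t)}\,\kappa(t^*)\quad(t\ne0),\qquad h(0)=0.
\end{equation}
An \emph{$\alpha$-adic term} is a function $h\circ\ell$ on $M$, where $\ell:V\to F^k$ is $F$-affine and $\ell(M)\subseteq\cO^k$.

\begin{theorem}[Main theorem]\label{thm:main}
Fix $\alpha\in\Sigma$. The functions $M\to\C$ regular in every base of $\Sigma$ are exactly the following.
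\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item If any two bases have a common positive power: the $\alpha$-regular functions.
\item If some two bases have no common positive power, but no pair satisfies \textup{(Ind)}: the finite sums of products of quasi-polynomials and $\alpha$-adic terms.
\item If some pair satisfies \textup{(Ind)}: the finite sums $\sum_iQ_i\one_{H_i}$, where the $Q_i$ are quasi-polynomials and the $H_i$ are $F$-affine subspaces of $V$ if $F\ne\Q$, rational polyhedra if $F=\Q$.
\end{enumerate}
\end{theorem}

\begin{corollary}[Automatic sets]\label{cor:sets}
In cases \textup{(b)} and \textup{(c)}, the subsets of $M$ automatic in every base of $\Sigma$ are the finite Boolean combinations of cosets of subgroups of finite index and of the following sets: in case \textup{(c)}, the sets $M\cap H$ with $H$ as in the theorem; in case \textup{(b)}, the sets
\[
 \{x\in M:\ \ell(x)\ne0,\quad \nu(\ell(x))\equiv i\ (\mathrm{mod}\ m),\quad \ell(x)^*\equiv b\ (\mathrm{mod}\ \alpha^m)\},
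\]
with $\ell$ as above, $m\ge1$, $i\in\Z$ and $b\in\cO^k$.
\end{corollary}

Case (a) is elementary. Case (b) has no counterpart in the works cited above, even for sets. In case (c) with $V=K=F\ne\Q$, the functions are those which agree with a quasi-polynomial outside a finite set. For two bases and finitely many values, this is the theorem of \cite{CS}. Case (c) of the corollary also answers Questions 10.1 and 10.3 of \cite{CS} affirmatively.

\begin{example}\label{ex:running}
The bases $3$ and $3(1+\sqrt2)$ of $R=\Z[\sqrt2]$ are used in \cite{CS} to show that (Ind) is needed: the parity of the $3$-adic valuation $\nu$ is automatic in both. The functions $\nu(x)$ and $9^{-\nu(x)}N_{K/\Q}(x)$, extended by $0$ at $0$, are regular in both, and the relation $\nu(x)\le\nu(y)$ is a doubly automatic subset of $R^2$. Case (b) says that every doubly regular function on $R^d$ is built from ingredients of this kind.
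\end{example}

\subsection{Idea of the proof}
We embed $M$ in its completion at the primes dividing the bases. A point of the completion is \emph{singular} for $f$ if $f$ satisfies no linear recurrence on any neighbourhood of it. The central result, Theorem~\ref{thm:finite}, says that some non-trivial linear combination of translates of $f$ has only finitely many singular points, all of them in $V$.

Its proof uses an element $\theta$ of the group generated by the bases whose archimedean and arithmetic sizes disagree. If $\theta$ is integral but contracts at an archimedean place, as $1+\sqrt2$ does in Example~\ref{ex:running}, then kernels taken at distant positions are linearly independent, and this bounds the number of positions. If $\theta$ contracts nowhere but is not integral, as $3/2$ for the bases $2$ and $3$, then infinitely many characters of $M$ act on the kernels through rational functions of bounded degree. A majority argument gives these rational functions a common denominator.

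For $F=\Q$ the theorem follows quickly. For $F\ne\Q$ we argue by induction on $\dim V$. Around a point of $V$, the function is equivariant under all the bases. This forces its singularities to lie on subspaces through that point, and the local form can then be read off.

\emph{Sources.} We use the finite generation of units modulo constants on a variety \cite{Samuel}, the existence of invariant means on abelian groups and, for $F=\Q$ only, the structure of vector partition functions. No earlier theorem of Cobham type is used. Three ideas are taken from \cite{CS}: mixed kernels (Lemma~\ref{lem:mixed}), ray elements (Lemma~\ref{lem:special}) and the argument near the axes (in Proposition~\ref{prop:local}). The majority argument is in the spirit of results on almost invariant objects such as \cite{BL}. Describing a set through its local cones follows the approach of Boigelot, Brusten and Leroux over the reals \cite{BBL}.

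\medskip\noindent\emph{Organisation of the paper.} Sections~\ref{sec:kernels} and~\ref{sec:spectra} set up kernels, spectra and singular sets. Section~\ref{sec:finite} proves the finiteness theorem and Section~\ref{sec:local} derives the local structure. The main theorem is proved in Section~\ref{sec:main}, and Section~\ref{sec:further} discusses its consequences and limits.

\section{Kernels and completions}\label{sec:kernels}

\subsection{Stability properties}
\begin{lemma}[Stability]\label{lem:stable}
Let $\alpha$ be a base and $f:M\to\C$.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item For $r\ge1$, the function $f$ is $\alpha$-regular if and only if it is $\alpha^r$-regular. It is $\alpha$-automatic if and only if it is $\alpha$-regular with finite image.
\item The $\alpha$-regular functions form an algebra containing $\one_{\{0\}}$ and the quasi-polynomials.
\item If $f$ is $\alpha$-regular, so is $f\circ\varphi$ for every affine map $\varphi:M'\to M$ between $\alpha$-stable lattices whose linear part commutes with $\alpha$.
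\item If $f$ is $\alpha$-regular, so is its extension by zero to an $\alpha$-stable lattice $M'\supseteq M$ of $V$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) For the first assertion, use $f_{\alpha^{rn+s},c}(y)=f_{\alpha^{rn},c}(\alpha^sy)$ with $0\le s<r$. An automatic function has finite image because $f(c)=f_{\alpha^n,c}(0)$ and $c/\alpha^n\to0$. Conversely, the members of a finite-dimensional space of functions are determined by their values at finitely many points.

(ii) Taking sections respects sums and products. It preserves the finite-dimensional space of quasi-polynomials of degree at most $j$ and period group $mM$. A non-zero kernel of $\one_{\{0\}}$ is $\one_{\{y\}}$ with $y\in M\cap(-B)$.

(iii) If $\varphi_0$ is the linear part and $\gamma=\alpha^n$, then $(f\circ\varphi)_{\gamma,c}=f_{\gamma,\varphi(c)}\circ\varphi_0$, and $\varphi(c)/\gamma$ is bounded when $c/\gamma$ is.

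(iv) On each of the finitely many cosets $s+M$ of $M'$, a kernel of the extension is either zero or $s+y\mapsto f_{\gamma,c+\gamma s}(y)$.
\end{proof}

\subsection{Conventions and mixed kernels}\label{ssec:conv}
Until the end of Section~\ref{sec:local}, \emph{$\Sigma$ is finite and two of its members have no common positive power}. Let $\Gamma^+$ be the monoid and $\Gamma\subset F^\times$ the group generated by $\Sigma$, so that $\Gamma$ has rank at least $2$. Let $\delta$ be the product of all the bases. The field $K$ plays no further role, and subspaces and linear maps are taken over $F$ unless we say otherwise.

We extend every function on a lattice by zero to $V$. By Lemma~\ref{lem:stable}, regularity does not depend on the stable lattice chosen to contain the support. We may therefore take $V=F^d$ and $M=\cO^d$. A \emph{regular function} is a function on $V$, supported on a lattice, which is regular in every base. A quasi-polynomial on $V$ is a finite sum of polynomials multiplied by indicators of cosets of lattices.

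Balls in $V_\R$ are centred at $0$ and taken for the norm $\max_{\sigma,i}|\sigma x_i|$, where $\sigma$ runs over the archimedean places of $F$. A ball $B$ satisfies $B\subseteq\theta B$ whenever $|\sigma\theta|\ge1$ for all $\sigma$. Fix a set $D$ of representatives of $M/\delta M$, and a ball $B_0$ such that $B_0+M=V_\R$ and $\sum_{i<n}\delta^iD\subseteq\delta^nB_0$ for all $n$. Every section $f_{\gamma,c}$ is a translate of one with $c\in\gamma B_0$.

\begin{lemma}[Mixed kernels; compare {\cite[\S2.5]{CS}}]\label{lem:mixed}
If $f$ is regular and $B$ is bounded, the functions $f_{\gamma,c}$ with $\gamma\in\Gamma^+$ and $c\in M\cap\gamma B$ span a space of finite dimension.
\end{lemma}
\begin{proof}
We use induction on the number of bases. Write $\gamma=\gamma_1\gamma_2$, with $\gamma_1$ a power of one base and $\gamma_2$ a product of the others. Write $c=c_1+\gamma_1c_2$ with $c_1\in M\cap\gamma_1B_0$ and $c_2\in M$. Then $c_2/\gamma_2$ is bounded and $f_{\gamma,c}=(f_{\gamma_1,c_1})_{\gamma_2,c_2}$. The $f_{\gamma_1,c_1}$ span a finite-dimensional space of regular functions, and the induction hypothesis applies to a basis of it.
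\end{proof}

\subsection{The completion}
For a place $w$ of $F$, put $V_w=V\otimes_FF_w$. Let $S$ be the set of prime ideals of $\cO$ dividing $\delta$, and embed $V$ diagonally in $V_S=\prod_{P\in S}V_P$. We call the points of $V$ \emph{rational}. The closure $\hat M$ of $M$ is compact and open, and the groups $\delta^n\hat M$ form a basis of neighbourhoods of $0$. Each $\zeta\in\hat M$ has a unique expansion $\sum_{n\ge0}\delta^n\varepsilon_n$ with $\varepsilon_n\in D$.

The word \emph{near} refers to the topology of $V_S$, and the letter $U$ always denotes a compact open subset of $V_S$. The function $\one_U$ is periodic on every lattice, so $\one_Uf$ is regular when $f$ is.

\begin{lemma}[One place suffices]\label{lem:oneplace}
Let $w$ be any place of $F$, and let $\varepsilon_n\in D$. Suppose that a sequence $x_n\in V_w$ takes finitely many values and satisfies $x_n=\varepsilon_n+\delta x_{n+1}$ for all $n$. Then $x_0\in V$, and $\sum_n\delta^n\varepsilon_n=x_0$ in $V_S$.
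\end{lemma}
\begin{proof}
An equality $x_n=x_m$ with $n<m$ gives $(1-\delta^{m-n})x_n\in M$. Hence one term lies in $V$, and then all do. The identity $x_0=\sum_{i<n}\delta^i\varepsilon_i+\delta^nx_n$ therefore holds in $V$, and $\delta^nx_n\to0$ in $V_S$.
\end{proof}

\begin{lemma}[Two elements of $\Gamma$]\label{lem:special}
Some $\eta\in\Gamma\cap\cO$ has infinite order and is a unit at some prime of $S$. Moreover, some $\theta\in\Gamma$ satisfies one of the following conditions:
\begin{enumerate}[label=\textup{(\Roman*)},nosep]
\item $\theta\in\cO$, and $|\sigma\theta|<1$ at some archimedean place $\sigma$;
\item $\theta\notin\cO$, and $|\sigma\theta|\ge1$ at every archimedean place $\sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
As in \cite[\S7.1]{CS}, take a base $\beta$ multiplicatively independent of $\delta$, write $\min_{P\in S}v_P(\beta)/v_P(\delta)=m/n$ with $n\ge1$, and put $\eta=\beta^n/\delta^m$. This element has the stated properties.

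If $\eta$ does not satisfy (I), then $|\sigma\eta|\ge1$ for all $\sigma$. Equality at one place would make $1/\sigma\eta=\overline{\sigma\eta}$ integral. Then $\eta$ would be a unit with all conjugates of modulus $1$, hence a root of unity by Kronecker's theorem. So $\eta$ is expansive, and $\theta=\eta^N/\delta$ satisfies (II) for large $N$.
\end{proof}

\section{Spectra and singular sets}\label{sec:spectra}

\subsection{The spectrum of a regular function}
For $v\in V$, write $(z^vf)(x)=f(x-v)$. This makes $\C^M$ a module over the ring of Laurent polynomials $\cR=\C[M]$, which we identify with the finitely supported functions. It is the coordinate ring of the torus $T=\operatorname{Hom}(M,\C^\times)$. For a $\Q$-subspace $W\subseteq V$, let $T_W$ be the subtorus of characters trivial on $M\cap W$. A \emph{torsion coset of direction $W$} is a set $\chi T_W$ with $\chi$ of finite order.

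For $\gamma\in\cO\setminus\{0\}$, put $(\phi_\gamma f)(x)=f(x/\gamma)$, so that $\phi_\gamma(z^v)=z^{\gamma v}$. Let $[\gamma]$ be the isogeny $\chi\mapsto\chi\circ\gamma$ of $T$. For $p\in\cR$ we have
\begin{equation}\label{eq:sections}
 f=\sum_{c}z^c\phi_\gamma(f_{\gamma,c}),\qquad
 (\phi_\gamma(p)f)_{\gamma,c}=p\,f_{\gamma,c},\qquad
 (p\,\phi_\gamma f)_{\gamma,c}=p_{\gamma,c}\,f,
\end{equation}
where the sum runs over any set of representatives of $M/\gamma M$.

Call a submodule $\cN\subseteq\C^M$ \emph{saturated} if, for each $\gamma\in\Gamma^+$, a function lies in $\cN$ exactly when all its sections $f_{\gamma,c}$ do. The submodules $0$ and $\cR$ are saturated.

\begin{proposition}[Spectrum]\label{prop:spectrum}
Let $\cN$ be saturated and let $f$ be regular. Each irreducible component of the zero set of the ideal $I(f)=\{p\in\cR:pf\in\cN\}$ is a torsion coset whose direction is an $F$-subspace.
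\end{proposition}
\begin{proof}
Let $Y$ be a component. Its ideal is an associated prime of $\cR/I(f)$. After replacing $f$ by some $pf$, we may assume that $I(f)$ is the ideal of $Y$.

\emph{1. An invariant subvariety.} Fix $\alpha\in\Sigma$. By \eqref{eq:sections} and saturation, $\bigcap_cI(f_{\alpha^n,c})=\phi_{\alpha^n}^{-1}(I(f))$, which is the ideal of $[\alpha^n]Y$. For some $N$, the kernels of level $N$ are linear combinations of kernels of lower level. Hence $[\alpha^N]Y\subseteq\bigcup_{n<N}[\alpha^n]Y$. These varieties are irreducible and of the same dimension, so $[\alpha^N]Y=[\alpha^n]Y$ for some $n<N$. Thus $Y'=[\alpha^n]Y$ satisfies $[\gamma]Y'=Y'$ with $\gamma=\alpha^{N-n}$.

\emph{2. Reduction to an automorphism.} The stabiliser of $Y'$ in $T$ is mapped into itself by $[\gamma]$. Its identity component is therefore $T_W$ for a $\Q$-subspace $W$ with $\gamma W=W$. The image $\bar Y$ of $Y'$ in $T/T_W=\operatorname{Hom}(M\cap W,\C^\times)$ is closed and has a finite stabiliser. The degree of $[\gamma^j]:\bar Y\to\bar Y$ is the number of elements of $\ker[\gamma^j]$ in that stabiliser, so it is bounded in $j$. Degrees multiply, so $[\gamma]$ has degree $1$ on $\bar Y$. Being finite, it induces an automorphism of the normalisation of $\bar Y$.

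\emph{3. Units.} The invertible regular functions on the normalisation, modulo constants, form a free abelian group of finite rank \cite{Samuel}. The image of $M\cap W$ in this group is mapped into itself by the automorphism, so $\gamma$ has determinant $\pm1$ on it. But all eigenvalues of $\gamma$ on $M\cap W$ have modulus greater than $1$, so the image is zero. Hence $\bar Y$ is a point. It is fixed by $[\gamma]$, and so has finite order.

It follows that $Y'$ is a torsion coset of direction $W$, and $Y$ one of direction $\alpha^nW$. The direction of $Y$ is thus stable under $\gamma$, and hence under $K_\alpha$. This holds for every base $\alpha$, so the direction is an $F$-subspace.
\end{proof}

For $\cN=0$, we call this zero set the \emph{spectrum} of $f$, and write $\cW(f)$ for the finite set of directions of its components.

\begin{lemma}[Splitting]\label{lem:split}
Let $f$ be regular, let $W$ be a subspace contained in every member of $\cW(f)$, and let $\pi:V\to V/W$ be the projection. Then $f$ is a finite sum $\sum_iQ_i\cdot(g_i\circ\pi)$, with $Q_i$ quasi-polynomials on $V$ and $g_i$ regular on $V/W$.
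\end{lemma}
\begin{proof}
Write $V=W\oplus W'$, and choose stable lattices $L\subset W$ and $L'\subset W'$ with $M\subseteq L\oplus L'$. For $v\in W$, some $1-z^{mv}\in\cR$ vanishes on the spectrum. By the Nullstellensatz there is an $m\ge1$ such that $(1-z^{mv})^mf=0$ for all $v$ in a $\Z$-basis of $L$.

The solutions of these equations on $L$ form a finite-dimensional space of quasi-polynomials. Choose points $w_i\in L$ and solutions $Q_i$ such that every solution $Q$ equals $\sum_iQ(w_i)Q_i$. Then $f(w+y)=\sum_iQ_i(w)f(w_i+y)$ for $w\in L$ and $y\in L'$. The functions $y\mapsto f(w_i+y)$ are regular by Lemma~\ref{lem:stable}.
\end{proof}

\subsection{Singular sets}
Let $W$ be a subspace. A function on $V$ is \emph{$W$-negligible} if it is killed by a product, possibly empty, of operators $1-z^v$ with $v\in V\setminus W$. The vectors $v$ may be replaced by multiples, and so may be taken in any given lattice.

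The $W$-negligible functions form a vector space, stable under translations, under dilations by $F^\times$ and under multiplication by indicators of cosets of lattices. This space is also stable under multiplication by polynomials. Indeed, for an additive $\lambda:V\to\C$ and $p\in\cR$ we have $p(\lambda f)=\lambda\cdot(pf)-p'f$ for some $p'\in\cR$, so $pf=0$ implies $p^2(\lambda f)=0$.

For regular $f$, Proposition~\ref{prop:spectrum} and the Nullstellensatz give
\begin{equation}\label{eq:negl}
 f\text{ is $W$-negligible}\iff\text{no member of $\cW(f)$ is contained in $W$.}
\end{equation}
In particular, a regular function is $0$-negligible if and only if it is \emph{torsion}, that is, killed by a non-zero element of $\cR$.

Let $f$ be a function such that every $\one_Uf$ is supported on a lattice. Define $\Sing_W(f)$ to be the closed set of points $\zeta\in V_S$ having no neighbourhood $U$ for which $\one_Uf$ is $W$-negligible. The singular set of a sum lies in the union of the singular sets of its terms. For $f\in\C^M$, compactness shows that $\Sing_W(f)$ is empty exactly when $f$ is $W$-negligible, and for $\gamma\in\Gamma^+$ we have
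\begin{equation}\label{eq:singsec}
 \Sing_W(f_{\gamma,c})=\{\zeta\in\hat M:c+\gamma\zeta\in\Sing_W(f)\}.
\end{equation}
Let $\cG_W$ be the set of $f\in\C^M$ such that $\Sing_W(f)\subseteq C+W_S$ for some finite set $C\subset V$. By \eqref{eq:singsec}, it is a saturated submodule.

\subsection{Removing a denominator}
The next result is the point at which $F=\Q$ and $F\ne\Q$ differ. It fails for $f=\one_\N$ on $\Z$, with $W=0$ and $p=1-z$.

\begin{proposition}[Division]\label{prop:division}
Suppose that $F\ne\Q$. Let $f$ be regular, and let $p\in\cR$ vanish identically on no coset of $T_W$. If $pf\in\cG_W$, then $f\in\cG_W$.
\end{proposition}
\begin{proof}
Suppose not, and apply Proposition~\ref{prop:spectrum} with $\cN=\cG_W$. The zero set of $I(f)$ has a component $\chi T_{W_1}$, and $W_1\not\subseteq W$ because $p$ vanishes on it. Choose $g\in\cR f$ such that $I(g)$ is the ideal of this component. In particular $g\notin\cG_W$. The image of $W_1$ in $V/W$ has dimension at least $[F:\Q]\ge2$ over $\Q$. Hence there are $v,v'\in M\cap W_1\cap\ker\chi$ which are $\Q$-independent modulo $W$. Both $u=(1-z^v)g$ and $u'=(1-z^{v'})g$ lie in $\cG_W$.

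Let $\bar\cG$ be the quotient of $\cG_W$ by the $W$-negligible functions. For $a\in V/W$, let $\bar\cG_a$ consist of the classes whose singular set lies in $a+W_S$. These cosets are closed and pairwise disjoint, and any finite number of them can be separated by a partition of $\hat M$ into compact open sets. Hence $\bar\cG=\bigoplus_a\bar\cG_a$. The group $\Z v+\Z v'$ permutes the summands and acts freely on the indices. So $\bar\cG$ is a free module over $\C[z^{\pm v},z^{\pm v'}]$.

Now $(1-z^{v'})u=(1-z^v)u'$, and the two binomials are coprime. Therefore $u=(1-z^v)g_1$ in $\bar\cG$ for some $g_1\in\cG_W$. Then $(1-z^v)(g-g_1)$ is $W$-negligible, and so is $g-g_1$. This gives $g\in\cG_W$, a contradiction.
\end{proof}

\section{The principle of finite singular sets}\label{sec:finite}

\begin{theorem}[Finite singular sets]\label{thm:finite}
For every regular $f$ there is a non-zero $q\in\cR$ such that $\Sing_0(qf)$ is a finite subset of $V$.
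\end{theorem}

We treat the two alternatives of Lemma~\ref{lem:special} separately, after a common preparation.

\subsection{Kernels modulo torsion}
Let $\bK$ be the fraction field of $\cR$. In this section, linear relations between functions are understood modulo torsion, that is, in $\bK\otimes_\cR\C^M$. The maps $\phi_\tau$ and multiplication by a character preserve torsion. So does taking a section, by \eqref{eq:sections}, since every non-zero element of $\cR$ divides a non-zero element of $\phi_\tau(\cR)$.

Let $\cK$ be the finite-dimensional space spanned by the mixed kernels $f_{\gamma,c}$, with $\gamma\in\Gamma^+$ and $c\in M\cap\gamma B_0$. It contains $f$. We may assume that $f$ is not torsion. Choose mixed kernels $e_1,\dots,e_r$ forming a $\bK$-basis of $E=\bK\cK$, and let $e$ be the column vector with these entries. For $\tau\in\cO\setminus\{0\}$, the $\phi_\tau e_i$ are also linearly independent over $\bK$, by the last identity in \eqref{eq:sections}.

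There is a non-zero $q_0\in\cR$ such that the coordinates of all elements of $q_0\cK$ in the basis $e$ are Laurent polynomials supported in one finite set.

Let $g=f_{\gamma,c}$ be a mixed kernel, put $\xi=c/\gamma$, and let $\tau\in\cO$ satisfy $\gamma\tau\in\Gamma^+$. Choose the representatives $s$ of $M/\tau M$ in $-\xi+\tau B_0$. Then $g_{\tau,s}=f_{\gamma\tau,c+\gamma s}$ lies in $\cK$, and \eqref{eq:sections} gives
\begin{equation}\label{eq:expand}
 \phi_\tau(q_0)\,g=\sum_{i=1}^rp_i\,\phi_\tau e_i,\qquad p_i\in\cR,\quad\supp p_i\subseteq-\xi+\tau B_1,
\end{equation}
where the ball $B_1$ does not depend on $g$ or $\tau$.

\subsection{An integral element which contracts}
Suppose that $\theta$ satisfies (I) at the place $\sigma$. We prove the theorem with $q=1$. Let $X\subset V_\sigma$ be the set of limits of sequences $-c/\delta^n$ along which $n\to\infty$, $c\in M\cap\delta^nB_0$ and $f_{\delta^n,c}$ is not torsion.

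We claim that $|X|\le\dim\cK$. Take $N$ distinct points of $X$. Choose $\tau=\theta^j$ such that the projection of $\tau B_1$ to $V_\sigma$ is much smaller than the distances between them. For all large $n$ we have $\delta^n\tau\in\Gamma^+$. We can therefore choose $N$ non-torsion kernels to which \eqref{eq:expand} applies, and for which the sets $-\xi+\tau B_1$ are pairwise disjoint. The corresponding vectors $(p_1,\dots,p_r)$ are non-zero and have disjoint supports. Hence these $N$ kernels are linearly independent over $\C$, which proves the claim.

Let $\zeta=\sum_n\delta^n\varepsilon_n\in\Sing_0(f)$. Put $c_n=\sum_{i<n}\delta^i\varepsilon_i$ and $y_n=-c_n/\delta^n\in V_\sigma$, so that $y_n=\varepsilon_n+\delta y_{n+1}$. By \eqref{eq:singsec}, no $f_{\delta^n,c_n}$ is torsion. By compactness, the distance from $y_n$ to $X$ tends to $0$ uniformly in $\zeta$. Let $x_n\in X$ be a nearest point to $y_n$. Then $x_n-\varepsilon_n-\delta x_{n+1}$ lies in a fixed finite set and tends uniformly to $0$. So it vanishes for $n\ge n_0$, with $n_0$ independent of $\zeta$. Lemma~\ref{lem:oneplace} gives $x_{n_0}\in V$ and $\zeta=c_{n_0}+\delta^{n_0}x_{n_0}$. Thus $\Sing_0(f)$ is a finite subset of $V$.

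\subsection{A non-integral element which does not contract}
Suppose that $\theta$ satisfies (II), and choose $P\in S$ with $v_P(\theta)<0$. Let $G\subset T$ be the group of characters trivial on some $P^jM$. It is Zariski dense in $T$, because $\bigcap_jP^jM=0$. Pointwise multiplication by a character $\chi$ is semilinear: $\chi\cdot(pg)=p^\chi(\chi g)$, where $(z^v)^\chi=\chi(v)z^v$.

\emph{1. The group $G$ acts with bounded degree.} For $\gamma\in\Gamma^+$, apply \eqref{eq:expand} to each $e_i$ with $\tau=\gamma$. We obtain $e=\Phi_\gamma\,\phi_\gamma e$ with $\Phi_\gamma\in\mathrm{GL}_r(\bK)$. The entries of $\Phi_\gamma$ are quotients of Laurent polynomials supported in $\gamma B_2$, for a fixed ball $B_2$.

Let $\psi\in G$ be trivial on $P^jM$, and write $\theta^j=\gamma/\gamma'$ with $\gamma,\gamma'\in\Gamma^+$. If $x,y\in M$ and $\gamma x+\gamma'y=0$, then $x=-\theta^{-j}y\in P^jM$. Hence $\gamma x+\gamma'y\mapsto\psi(x)$ is a well-defined character of $\gamma M+\gamma'M$. Extend it to a character $\chi$ of $M$. Then $\chi\cdot\phi_{\gamma'}e=\phi_{\gamma'}e$ and $\chi\cdot\phi_\gamma e=\phi_\gamma(\psi e)$. Put $\Psi=\Phi_\gamma^{-1}\Phi_{\gamma'}$, so that $\phi_\gamma e=\Psi\phi_{\gamma'}e$. Multiplying by $\chi$ gives
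\[
 \phi_\gamma(\psi e)=\Psi^\chi\,\Psi^{-1}\,\phi_\gamma e.
\]
By (II) we have $\gamma'B_2\subseteq\gamma B_2$. Cramer's rule turns the displayed identity into $b\,\phi_\gamma(\psi e)=A\,\phi_\gamma e$, where $b\ne0$ and the entries of $A$ are Laurent polynomials supported in $\gamma B_3$, for a fixed ball $B_3$. Take the section at some $s\in M\cap\gamma B_0$ with $b_{\gamma,s}\ne0$. This gives
\begin{equation}\label{eq:bounded}
 b_\psi\,(\psi e)=A_\psi\,e,
\end{equation}
where $b_\psi\ne0$ and the entries of $A_\psi$ are supported in $B_3+B_0$, \emph{independently of $\psi$}. In particular $G$ acts semilinearly on $E$, and $\det A_\psi\ne0$.

\emph{2. A common denominator.} Let $\cE=\sum_i\cR e_i\subset E$. For a prime ideal $\fp$ of height one in $\cR$, the localisation $(\psi\cE)_\fp$ equals $\cE_\fp$ unless $b_\psi\det A_\psi\in\fp$. Since the supports are bounded, each $\psi$ has at most $N$ such exceptional primes, for a fixed $N$.

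The abelian group $G$ carries an invariant, finitely additive probability measure defined on all its subsets. Call $\fp$ \emph{decided} if one module $\cE'_\fp$ equals $(\psi\cE)_\fp$ for a set of $\psi$ of measure greater than $1/2$. At most $2N$ primes are exceptional with probability at least $1/2$. All the others are decided, with $\cE'_\fp=\cE_\fp$. By invariance of the measure, the finitely many undecided primes are permuted by $G$. The union of their divisors is a proper closed subset of $T$, invariant under a dense subgroup, so it is empty.

Thus every prime is decided. By invariance again, $\cE'=\bigcap_\fp\cE'_\fp$ is stable under $G$. As $\cE'_\fp=\cE_\fp$ for almost all $\fp$, there is a non-zero $q_1\in\cR$ with $q_1\cE\subseteq\cE'\subseteq q_1^{-1}\cE$.

Put $g=q_1q_0f\in q_1\cE$. For $\psi\in G$ we have $\psi g\in\cE'$, so each coordinate $u$ of $q_1(\psi g)$ is a Laurent polynomial. By \eqref{eq:bounded}, the support of $b_\psi u$ is bounded independently of $\psi$. Newton polytopes add under multiplication, so the same is true of $u$. Hence the $\psi g$ span a finite-dimensional complex subspace of $E$.

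\emph{3. The singular set of $g$.} This subspace contains the restrictions of $g$ to the classes modulo $P^jM$. For fixed $j$, those which are not torsion are eigenvectors of $G$ for distinct characters of $(M/P^jM)^\wedge$, once the action is restricted to that subgroup. So they are linearly independent, and their number is bounded in $j$. It follows that $\Sing_0(g)$ has a finite projection to $V_P$.

By \eqref{eq:singsec}, the same holds for each kernel $g_{\delta^n,c}$ with $c\in\delta^nB_0$. Finitely many of these kernels span all the others, so their singular sets all project into one finite set $X\subset V_P$. If $\zeta=\sum_n\delta^n\varepsilon_n\in\Sing_0(g)$, each tail $\sum_{i\ge n}\delta^{i-n}\varepsilon_i$ is singular for such a kernel. Its projection $x_n$ therefore lies in $X$. Lemma~\ref{lem:oneplace} gives $\zeta=x_0\in X\cap V$. This proves Theorem~\ref{thm:finite}, with $q=q_1q_0$. \qed

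\section{Local structure}\label{sec:local}

Throughout this section, $F\ne\Q$.

\subsection{Rationality of the singular sets}
\begin{proposition}[Minimal directions]\label{prop:minimal}
Let $f$ be regular and $W'$-negligible for every subspace $W'\subsetneq W$. Then $f\in\cG_W$.
\end{proposition}
\begin{proof}
For $W=0$, combine Theorem~\ref{thm:finite} with Proposition~\ref{prop:division}.

In general, by \eqref{eq:negl}, every member of $\cW(f)$ other than $W$ contains a vector outside $W$. Hence some product of binomials $1-z^v$, with $v\in M\setminus W$, vanishes on all components of the spectrum whose direction is not $W$. For a high power $p$ of this product we have $\cW(pf)\subseteq\{W\}$. Write $pf=\sum_iQ_i\cdot(g_i\circ\pi)$ as in Lemma~\ref{lem:split}. Then $\Sing_W(pf)\subseteq\bigcup_i\pi^{-1}\Sing_0(g_i)$. The case of the zero subspace, applied on $V/W$, shows that $pf\in\cG_W$. Proposition~\ref{prop:division} now gives $f\in\cG_W$.
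\end{proof}

For $\zeta\in V_S$, let $\Pi_\zeta(f)$ be the intersection of all subspaces $W$ with $\zeta\in\Sing_W(f)$. It is $V$ if there are none.

\begin{proposition}[Local splitting]\label{prop:locsplit}
Let $f$ be regular, let $\zeta\in V_S$, and let $\pi$ be the projection onto $V/\Pi_\zeta(f)$. Then $\pi(\zeta)$ is rational. Near $\zeta$, the function $f$ agrees with a finite sum $\sum_iQ_i\cdot(g_i\circ\pi)$, with $Q_i$ quasi-polynomials and $g_i$ regular.
\end{proposition}
\begin{proof}
For a neighbourhood $U$ of $\zeta$, let $Y_U$ be the union of the $T_W$ with $W\in\cW(\one_Uf)$. By \eqref{eq:negl}, the function $\one_Uf$ is $W$-negligible if and only if $T_W\not\subseteq Y_U$. So the closed sets $Y_U$ decrease with $U$, and we may choose $U$ for which $Y_U$ is smallest. For this $U$ and every $W$, the function $\one_Uf$ is $W$-negligible if and only if $\zeta\notin\Sing_W(f)$.

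Hence $\Pi_\zeta(f)$ is the intersection of the minimal members $W_1,\dots,W_k$ of $\cW(\one_Uf)$, and Lemma~\ref{lem:split} gives the decomposition. By Proposition~\ref{prop:minimal}, the image of $\zeta$ in each $(V/W_i)_S$ is rational. The map $V/\Pi_\zeta(f)\to\prod_iV/W_i$ has a linear left inverse, so $\pi(\zeta)$ is rational too.
\end{proof}

\subsection{Equivariant models}
Let $f$ be regular and supported on $M$. For $\gamma\in\Gamma^+$, the function $x\mapsto f(\gamma x)$ agrees on $V\cap\hat M$ with $f_{\gamma,0}$, since $\gamma$ is a unit outside $S$. By Lemma~\ref{lem:mixed}, the germs at $0$ of these functions span a space of finite dimension. Dilations by $\Gamma^+$ preserve this space and are injective on germs, so $\Gamma$ acts on it.

Let $\mathbf f$ be a column of kernels representing a basis. There is a representation $\rho$ of $\Gamma$ such that, for each $\gamma$, we have $\mathbf f(\gamma x)=\rho(\gamma)\mathbf f(x)$ near $0$. Define $\bg(x)=\rho(\delta)^{-n}\mathbf f(\delta^nx)$ for $n$ large. Then
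\begin{equation}\label{eq:equiv}
 \bg(\gamma x)=\rho(\gamma)\,\bg(x)\qquad(\gamma\in\Gamma,\ x\in V).
\end{equation}
The entries of $\one_U\bg$ are regular for every $U$. The function $\bg$ vanishes outside $\Lambda=\bigcup_n\delta^{-n}M$, and $\Lambda\cap\hat M=M$. Near $0$, the function $f$ is a linear combination of the entries of $\bg$. We call $\bg$ the \emph{equivariant model} of $f$, and write $\Sing_W(\bg)$ for the union of the singular sets of its entries. By \eqref{eq:equiv}, this set is $\Gamma$-invariant.

\begin{proposition}[Singular sets pass through the centre]\label{prop:centre}
For every subspace $W$ we have $\Sing_W(\bg)\subseteq W_S$.
\end{proposition}
\begin{proof}
We use induction on $\dim W$. If $U$ is disjoint from $W_S$, the induction hypothesis shows that the entries of $\one_U\bg$ are $W'$-negligible for all $W'\subsetneq W$. By Proposition~\ref{prop:minimal}, the image of $U\cap\Sing_W(\bg)$ in $(V/W)_S$ is then finite and rational.

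Suppose that $\zeta\in\Sing_W(\bg)\setminus W_S$. Its image $\bar\zeta$ is a non-zero rational point, so it is non-zero at every prime of $S$. Let $\eta$ be as in Lemma~\ref{lem:special}, a unit at $P\in S$. The singular points $\eta^n\zeta$, for $n\in\N$, form a bounded sequence, and the $P$-adic size of $\eta^n\bar\zeta$ is constant. So they all lie in one set $U$ disjoint from $W_S$. But their images $\eta^n\bar\zeta$ are pairwise distinct, a contradiction.
\end{proof}

\subsection{The local form}
In case (b) of the main theorem, the base $\alpha$ is divisible by every prime of $S$. The definitions of $\nu(t)\in\Z$ and of $t^*$ then extend to $F_S^k\setminus\{0\}$, with $\cO^k$ replaced by its closure. Call $h:F_S^k\to\C$ \emph{homogeneous} if $h(0)=0$, $h$ is locally constant away from $0$, and the functions $h(\alpha^n\,\cdot)$, for $n\in\Z$, span a space of finite dimension.

For such an $h$, a basis $\mathbf h$ of this span satisfies $\mathbf h(t)=A^{\nu(t)}\mathbf h(t^*)$ for an invertible matrix $A$. The point $t^*$ ranges over a compact set, and the entries of $A^n$ are linear combinations of sequences $n^j\lambda^n$. So the homogeneous functions are exactly the linear combinations of the functions \eqref{eq:term}.

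For $a\in V$, let $\cA_a$ be the space spanned by the functions
\[
 Q(x)\prod_ih_i(\ell_i(x-a))\quad\text{in case (b)},\qquad\qquad Q(x)\,\one_{a+W}(x)\quad\text{in case (c)}.
\]
Here $Q$ is a quasi-polynomial, the product is finite and may be empty, the $h_i$ are homogeneous, the $\ell_i$ are linear and $W$ is a subspace. This space is closed under products and under multiplication by $\one_U$.

\begin{proposition}[Local form]\label{prop:local}
Near each $a\in V$, a regular function agrees with an element of $\cA_a$.
\end{proposition}
\begin{proof}
We use induction on $\dim V$, the case $V=0$ being trivial. After a translation, $a=0$. It suffices to treat the entries of the equivariant model $\bg$.

Let $g$ be an entry and let $\zeta\ne0$. By Proposition~\ref{prop:centre}, $\zeta\in\Pi_\zeta(g)_S$. So $\Pi_\zeta(g)\ne0$, and $\pi(\zeta)=0$ in Proposition~\ref{prop:locsplit}. The induction hypothesis applies to the $g_i$ at $0$, and shows that $g$ agrees near $\zeta$ with an element of $\cA_0$. Consequently, on any compact open set not containing $0$, the model $\bg$ agrees with a column $\mathbf u$ of elements of $\cA_0$.

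\emph{Case \textup{(b)}.} Take $\hat M\setminus\alpha\hat M$ for this set. For $x\in M\setminus\{0\}$ we have $x^*\in M$, and \eqref{eq:equiv} gives
\[
 \bg(x)=\rho(\alpha)^{\nu(x)}\,\mathbf u(x^*).
\]
The entries of $\rho(\alpha)^{\nu(x)}$ are homogeneous functions of $x$. We examine the factors occurring in $\mathbf u(x^*)$.

A polynomial or homogeneous function $h$ satisfies $h(\alpha^{-n}t)=\sum_is_i(n)h_i(t)$, with the $h_i$ of the same kind and the $s_i$ of the form $n^j\lambda^n$. Taking $n=\nu(x)$ deals with these factors. A periodic function of $x^*\in M$ depends only on the classes of $x^*$ modulo $\alpha^m$ and modulo $\fm$, for some $m$ and some ideal $\fm$ prime to $\alpha$. Any function of the first class is homogeneous in $x$. The second class is determined by $x$ modulo $\fm$ and by $\nu(x)$ modulo the order of $\alpha$ in $(\cO/\fm)^\times$.

So the entries of $\bg$ agree on $M\setminus\{0\}$ with elements of $\cA_0$. Finally $\cA_0$ contains $\one_M$ and $\one_{\{0\}}$, so the entries of $\one_{\hat M}\bg$ lie in $\cA_0$.

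\emph{Case \textup{(c)}.} Take $\bA=\hat M\setminus\delta\hat M$. There is a finite union $Z\ni0$ of proper subspaces such that $\bg$ agrees on $(M\cap\bA)\setminus Z$ with a column of quasi-polynomials. These are polynomial on the classes modulo $\delta^j\fm M$, for some $j\ge1$ and some ideal $\fm$ prime to $\delta$.

For each $\zeta\ne0$ there is a unique column $\mathbf Q_\zeta$ of functions on $\Lambda$, polynomial on the classes modulo $\fm\Lambda$, which agrees with $\bg$ on $\Lambda\setminus Z$ near $\zeta$. Existence is clear on $\bA$, and follows everywhere from \eqref{eq:equiv}. For uniqueness, note that a class modulo $\fm\Lambda$ meets a neighbourhood of $\zeta$ in a set containing a coset of a lattice, by the Chinese remainder theorem. Such a coset remains Zariski dense when $Z$ is removed.

The map $\zeta\mapsto\mathbf Q_\zeta$ is constant on the cosets of $\delta^j\hat M$ in $\bA$. Since $\Gamma$ preserves $\Lambda$, $\fm\Lambda$ and $Z$, we also have
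\[
 \mathbf Q_\zeta=\mathbf Q_{\zeta'}\iff\mathbf Q_{\gamma\zeta}=\mathbf Q_{\gamma\zeta'}\qquad(\gamma\in\Gamma).
\]
We now adapt the argument near the axes of \cite[\S7.7]{CS}. In case (c), there is a base $\beta$ for which the ratios $v_P(\beta)/v_P(\delta)$, for $P\in S$, are not all equal. Choose a fraction $m/n$ between the least and the greatest ratio and different from all of them, and put $\mu=\beta^n/\delta^m$. Then $S$ splits into non-empty sets $S_1$ and $S_2$, on which $v_P(\mu)$ is negative and positive respectively. Write $\zeta=(\zeta_1,\zeta_2)$ accordingly.

Suppose that $\zeta_1\ne0$. For large $N$ we have $(\mu^N\zeta_1,0)\notin\hat M$ and $(0,\mu^N\zeta_2)\in\delta^j\hat M$. Choose $k\ge1$ such that $\gamma=\delta^k\mu^N$ sends $(\zeta_1,0)$ into $\bA$. Then $\gamma\zeta$ and $\gamma(\zeta_1,0)$ lie in the same coset of $\delta^j\hat M$, so $\mathbf Q_{(\zeta_1,\zeta_2)}=\mathbf Q_{(\zeta_1,0)}$. Using $\mu^{-1}$ instead gives $\mathbf Q_{(\zeta_1,\zeta_2)}=\mathbf Q_{(0,\zeta_2)}$ when $\zeta_2\ne0$. Together these show that $\mathbf Q_\zeta=\mathbf Q$ does not depend on $\zeta$.

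The entries of $\one_M(\bg-\mathbf Q)$ are therefore regular and supported on $Z$. By inclusion and exclusion, each is a linear combination of its restrictions to proper subspaces. The induction hypothesis applies to these restrictions and completes the proof.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

Case (a) is Lemma~\ref{lem:stable}\,(i). We assume from now on that we are in case (b) or (c).

\subsection{The listed functions are regular}\label{ssec:suff}
Let $\beta\in\Sigma$. The indicator of an $F$-affine subspace is a pull-back of $\one_{\{0\}}$, so it is $\beta$-regular by Lemma~\ref{lem:stable}. If $F=\Q$, we may square the bases to make them positive. The kernels of $\one_\N$ on $\Z$ are then indicators of half-lines with bounded endpoints. So $\one_\N$ is regular, and so is the indicator of any rational polyhedron. This settles case (c).

In case (b), it suffices to show that the function $h$ of \eqref{eq:term} is $\beta$-regular on $\cO^k$. We have $\beta^s=u\alpha^r$ for some $r,s\ge1$ and a unit $u\in\cO^\times$. Passing to a power, we may assume that $u\equiv1\pmod{\alpha^m}$. Extend $h$ to $\cO[1/\alpha]^k$ by the same formula. Then $h(ut)=h(t)$. For $\gamma=\beta^{sn}$ and $\xi=c/\gamma$, it follows that
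\[
 h_{\gamma,c}(y)=h\bigl(\alpha^{rn}(\xi+y)\bigr).
\]
If $\nu(\xi)\le-m$, this is independent of $y$. Otherwise $\xi\in\alpha^{-m}\cO^k$, which leaves finitely many choices for $\xi$ in a bounded set. The functions $h(\alpha^{rn}\,\cdot)$ span a space of finite dimension, so the kernels do too.

\subsection{Every regular function is listed}\label{ssec:nec}
Let $f$ be regular in every base. Replace $\Sigma$ by a finite subset which contains $\alpha$, has the same field $F$ and falls in the same case. Enlarge $M$ as in \S\ref{ssec:conv}.

\emph{Suppose that $F\ne\Q$.} Let $\zeta\in\hat M$, and take the decomposition of Proposition~\ref{prop:locsplit}. Choose $a\in V$ with $\pi(a)=\pi(\zeta)$, and apply Proposition~\ref{prop:local} to the $g_i$ at $\pi(a)$. We find that $f$ agrees near $\zeta$ with an element of $\cA_a$. By compactness of $\hat M$, the function $f$ is a finite sum of elements of spaces $\cA_a$.

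In case (c) this is the required form. In case (b), choose an integer $N\ge1$ such that each map $x\mapsto N\ell_i(x-a)$ takes integral values on $M$. The functions $h_i(\cdot/N)$ are still homogeneous, so each $h_i(\ell_i(x-a))$ is a linear combination of $\alpha$-adic terms.

\emph{Suppose that $F=\Q$.} The only units are $\pm1$, so we are in case (c). The lattice $\Z^d$ is a disjoint union of $2^d$ affine copies of $\N^d$, whose indicators are regular. We may therefore assume that $f$ is supported on $\N^d$.

Let $q$ be given by Theorem~\ref{thm:finite}. Functions supported on a translate of $\N^d$ form an integral domain containing $\cR$, so no non-zero restriction of $qf$ is torsion. Hence $\supp(qf)\subseteq\Sing_0(qf)$, and $qf\in\cR$. Proposition~\ref{prop:spectrum} with $\cN=\cR$ now gives non-zero vectors $v_1,\dots,v_k\in\Z^d$ such that $\prod_i(1-z^{v_i})f=p$ lies in $\cR$.

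Choose a linear form $w$ with positive coefficients which vanishes at no $v_i$. Changing some $v_i$ to $-v_i$, and $p$ accordingly, we may assume that all $w(v_i)>0$. Consider the ring of series whose support meets each half-space $w\le t$ in a finite set. In this ring $f=p\prod_i(1-z^{v_i})^{-1}$. Thus $f$ is a linear combination of translates of the vector partition function
\[
 x\mapsto\#\{(n_i)\in\N^k:\textstyle\sum_in_iv_i=x\}.
\]
For integer vectors $v_i$ in an open half-space, this function is a finite sum of quasi-polynomials multiplied by indicators of rational polyhedra \cite{Sturmfels,Woods}. This completes the proof of Theorem~\ref{thm:main}. \qed

\subsection{Automatic sets}
\begin{proof}[Proof of Corollary~\ref{cor:sets}]
The indicators of the listed sets are regular. In case (b), this follows by taking $j=0$ and roots of unity $\lambda$ in \eqref{eq:term}. So their Boolean combinations are automatic, by Lemma~\ref{lem:stable}.

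Conversely, let $X$ be automatic in every base, and write $\one_X$ as in Theorem~\ref{thm:main}. Express the polynomials in a $\Z$-basis of $M$. Their coefficients, the values of the functions $\kappa$ and the numbers $\lambda^{\pm1}$ lie in a finitely generated subring of $\C$. Reduce the formula modulo a maximal ideal of this ring. The residue field is finite, so the polynomials become periodic functions on $M$ and the sequences $n^j\lambda^n$ become periodic. The reduced formula still takes the value $1$ on $X$ and $0$ elsewhere. Membership in $X$ is therefore determined by membership in finitely many of the listed sets.
\end{proof}

\section{Further results and questions}\label{sec:further}

\emph{Matrix bases.} Suppose that a set of expansive matrices in $M_d(\Z)$ generates a field $K$ over $\Q$. Then $\Z^d$ is a lattice in a $K$-vector space, and Theorem~\ref{thm:main} applies. The degree of $K$ need not equal $d$.

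\emph{Finite subfamilies.} By \S\S\ref{ssec:suff} and~\ref{ssec:nec}, every family $\Sigma$ has a finite subfamily with the same common regular functions. For automatic sets and Weil bases, this is part of \cite[Theorem E]{CS2}.

\emph{Projections.} The image of an automatic set under a coordinate projection $\cO^{d+1}\to\cO^d$ is automatic \cite[Lemma 2]{CS2}. The class of sets described in case (b) of Corollary~\ref{cor:sets} is therefore closed under such projections. In other words, the corresponding structure on $\cO$ eliminates quantifiers.

\emph{Limits of the method.} We have used commutativity in Lemma~\ref{lem:mixed}, and the fact that the bases lie in one field in Lemmas~\ref{lem:oneplace} and~\ref{lem:special}. The theorem says nothing about other families of matrices. We have also used that the values lie in a field of characteristic zero, in Proposition~\ref{prop:spectrum} and in the construction of the group $G$.

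\begin{question}
Does Theorem~\ref{thm:main} hold for functions with values in an algebraically closed field of positive characteristic?
\end{question}

\begin{thebibliography}{99}\small
\bibitem{AB} B. Adamczewski and J. P. Bell, A problem about Mahler functions, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} 17 (2017), 1301--1355.
\bibitem{AS} J.-P. Allouche and J. Shallit, The ring of $k$-regular sequences, \emph{Theoret. Comput. Sci.} 98 (1992), 163--197.
\bibitem{Bell} J. P. Bell, A generalization of Cobham's theorem for regular sequences, \emph{S\'em. Lothar. Combin.} 54A (2005/07), Art. B54Ap.
\bibitem{BL} G. M. Bergman and H. W. Lenstra, Subgroups close to normal subgroups, \emph{J. Algebra} 127 (1989), 80--97.
\bibitem{BBL} B. Boigelot, J. Brusten and J. Leroux, A generalization of Semenov's theorem to automata over real numbers, in \emph{CADE-22}, Lecture Notes in Comput. Sci. 5663, Springer, 2009, 469--484.
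\bibitem{Burnett} L. Burnett, Generalizing Cobham's theorem to $F$-automata, arXiv:2611.36743.
\bibitem{BFY} \'A. Bustos-Gajardo, R. Fokkink and R. Yassawi, Cobham's theorem for the Gaussian integers, preprint.
\bibitem{CS} F. L. Chiera and T. Safer, A Cobham theorem for expansive bases in orders of number fields, arXiv:2611.27882.
\bibitem{CS2} F. L. Chiera and T. Safer, Cobham's theorem for expanding similarities, arXiv:2612.36991.
\bibitem{Cobham} A. Cobham, On the base-dependence of sets of numbers recognizable by finite automata, \emph{Math. Systems Theory} 3 (1969), 186--192.
\bibitem{HS} G. Hansel and T. Safer, Vers un th\'eor\`eme de Cobham pour les entiers de Gauss, \emph{Bull. Belg. Math. Soc. Simon Stevin} 10 (2003), 723--735.
\bibitem{Samuel} P. Samuel, \`A propos du th\'eor\`eme des unit\'es, \emph{Bull. Sci. Math.} 90 (1966), 89--96.
\bibitem{SS} R. Sch\"afke and M. F. Singer, Mahler equations and rationality, arXiv:1605.08830.
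\bibitem{Semenov} A. L. Semenov, The Presburger nature of predicates that are regular in two number systems, \emph{Siberian Math. J.} 18 (1977), 289--300.
\bibitem{Sturmfels} B. Sturmfels, On vector partition functions, \emph{J. Combin. Theory Ser. A} 72 (1995), 302--309.
\bibitem{Woods} K. Woods, Presburger arithmetic, rational generating functions, and quasi-polynomials, \emph{J. Symb. Log.} 80 (2015), 433--449.
\end{thebibliography}
\end{document}
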